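\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{\Large A short proof that graphs properly containing a triangle\\ are not strongly common}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is {\it strongly common} if no red/blue coloring of the edges of a large clique has asymptotically fewer monochromatic copies of $H$ than a random coloring with the same color densities.
Chen and Ma showed that this property fails whenever $H$ has a triangle and $m\geq 4$ edges.
We prove their theorem in a few lines, by coloring $\binom m3+1$ equal disjoint cliques red and all other edges blue, and taking the expectation of a single quadratic.
\end{abstract}

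\section{Introduction}
A graph $H$ is {\it common} if, among all red/blue colorings of the edges of a large clique, the uniformly random one has asymptotically the fewest monochromatic copies of $H$.
The triangle is common by Goodman's formula~\cite{G59}.
Sidorenko~\cite{S89} and Thomason~\cite{T89} found the first graphs that are not, and Jagger, {\v S}t'ov{\'\i}{\v c}ek and Thomason~\cite{JST96} later showed that common graphs are $K_4$-free.

Behague, Morrison and Noel~\cite{BMN22,BMN23} call $H$ {\it strongly common} if every coloring has asymptotically at least as many monochromatic copies of $H$ as the random coloring with the same color densities.
Odd cycles have this property, by a theorem of Kim and Lee~\cite{KL24}.
Chen and Ma~\cite{CM23} proved that it is lost as soon as any edges are added to a triangle.
The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[Chen and Ma~\cite{CM23}]\label{thm:main}
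If a graph contains a triangle and has at least four edges, then it is not strongly common.
\end{thm}

The original proof follows the low-order coefficients of a family of polynomials through several inductions on the number of edges.
The simplest earlier proof we know is due to Versteegen~\cite{V23}, and it covers every odd girth.
He perturbs a biased random coloring by a small $\varepsilon$ and expands the two densities over all subsets of $E(H)$.
He then evaluates the small subsets by a parity argument, bounds the contribution of the large ones, and chooses $\varepsilon$ so that the leading term dominates.

Our proof needs no perturbation and no expansion over subgraphs.
The counterexample is the Tur\'an coloring, which consists of $k$ equal disjoint red cliques joined by blue edges.
In this coloring, the colors of the edges of a randomly placed copy of $H$ are pairwise independent.
We use only this fact and the probability of one event, which involves a triangle and a fourth edge.

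The ingredients are classical.
Tur\'an colorings are a standard construction in this area (see Fox and Wigderson~\cite{FW23}), and Lee and Noel~\cite[Section~6]{LN23} used them to show that certain graphs, such as the $5$-wheel, are not strongly common.
They take $k$ below the chromatic number, so that there is no blue copy of $H$, whereas we take $k$ large.
Lemma~\ref{lem:key} is an inequality of Bonferroni type (see~\cite{GS96}).
The reason to try a large $k$ is that each triangle lowers the third coefficient of the chromatic polynomial by one, a fact that goes back to Whitney~\cite{W32}.
The proof below is self-contained and relies on none of these results.

Section 2 fixes notation, Section 3 describes the coloring, and Section 4 proves Theorem~\ref{thm:main}.
Section 5, which is not needed for the theorem, shows that the same argument recovers its two known strengthenings.

\section{Preliminaries}
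Graphs are finite and simple, and $e(H)$ is the number of edges of $H$.
By a {\it kernel} we mean a bounded symmetric measurable function $W:[0,1]^2\to\mathbb{R}$, and we write
$$t_H(W)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}dx_v.$$
As in \cite{BMN23,CM23,V23}, the formal meaning of ``$H$ is strongly common'' is that
\begin{equation}\label{equ:sc}
t_H(W)+t_H(1-W)\geq t_{K_2}(W)^{e(H)}+t_{K_2}(1-W)^{e(H)}
\end{equation}
for all kernels $W$ with values in $[0,1]$.

\section{The kernel $W_k$}
Let $k\geq 2$ be an integer and put $q=1/k$.
Split $[0,1]$ into $k$ intervals of length $q$.
Set $W_k(x,y)=1$ if $x$ and $y$ lie in the same interval, and $W_k(x,y)=0$ otherwise, so that $t_{K_2}(W_k)=q$.

Given a graph $H$ with $m$ edges, label each vertex by one of the $k$ intervals, uniformly and independently.
Call an edge {\it red} if its ends have the same label and {\it blue} otherwise, and let $X$ be the number of red edges. Then
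$$t_H(W_k)=\PP(X=m)\qquad\mbox{and}\qquad t_H(1-W_k)=\PP(X=0).$$
An edge $uv$ is red with probability $q$, whatever the labels of the vertices other than $v$.
In particular, any two distinct edges are both red with probability $q^2$.

\begin{lem}\label{lem:key}
If $m\geq 3$, then $\PP(X\notin\{1,2\})\leq (1-q)^m+\binom m3q^3$.
\end{lem}

\begin{proof}
The integer $\frac12(X-1)(X-2)=1-X+\binom X2$ is non-negative and vanishes only when $X\in\{1,2\}$. Taking expectations gives
$$\PP(X\notin\{1,2\})\leq 1-mq+\binom m2q^2.$$
By Taylor's theorem, the right side equals $(1-q)^m+\binom m3(1-\xi)^{m-3}q^3$ for some $\xi\in(0,q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $H$ have $m\geq4$ edges, and take $k=\binom m3+1$.
Fix a triangle of $H$ and a fourth edge, which necessarily has an end outside the triangle.
The event $A$ that the triangle is red and the fourth edge is blue therefore has probability $q^2(1-q)=\binom m3q^3$.
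On $A$ we have $3\leq X<m$. So Lemma~\ref{lem:key} gives
$$t_H(W_k)+t_H(1-W_k)=\PP(X\in\{0,m\})\leq \PP(X\notin\{1,2\})-\PP(A)\leq(1-q)^m.$$
This is less than $q^m+(1-q)^m$, so $W_k$ violates \eqref{equ:sc}.
\end{proof}

\section{Concluding remarks}
When $H$ is the triangle itself, $\frac12(X-1)(X-2)$ is exactly the indicator that $H$ is monochromatic, which is the identity behind Goodman's formula.
A fourth edge makes this quadratic overcount, and the event $A$ records the excess.

Versteegen's theorem~\cite{V23}, that a graph with odd girth $g$ and $m>g$ edges is not strongly common, follows on replacing the quadratic by
$$Z=\frac{(X-1)(X-2)\cdots(X-g+1)}{(g-1)!}=\sum_{j=0}^{g-1}(-1)^j\binom Xj.$$
Since $g$ is odd, $Z=1$ when $X=0$. Also $Z=0$ when $1\leq X<g$, and $Z\geq1$ when $X\geq g$.
Any $j<g$ edges form a forest, so by removing leaves one at a time we see that they are all red with probability $q^j$. Hence, by Taylor's theorem as before,
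$$\PP(X=0)+\PP(X\geq g)\leq \EE Z=\sum_{j=0}^{g-1}\binom mj(-q)^j\leq(1-q)^m+\binom mgq^g.$$
A shortest cycle has no chord, so any further edge has an end outside it.
The cycle is red and a fixed further edge is blue with probability $q^{g-1}(1-q)$, and in this case $g\leq X<m$.
For $k=\binom mg+1$ this probability equals $\binom mgq^g$, and again $\PP(X\in\{0,m\})\leq(1-q)^m$.

Chen and Ma~\cite{CM23} also remark that a graph $H$ as in Theorem~\ref{thm:main} is not even {\it locally} strongly common. For this it is enough to find a kernel $U$ such that $W=\frac12+\varepsilon U$ violates \eqref{equ:sc} for all small $\varepsilon>0$.
Take $U=1-W_k$ with $k>4\binom m4$, and for each spanning subgraph $F$ of $H$ put $d_F=t_F(U)-(1-q)^{e(F)}$.
Here we do expand, as they do: the left side of \eqref{equ:sc} minus the right side is
$$2^{1-m}\sum_{F:\ e(F)\text{ even}}(2\varepsilon)^{e(F)}d_F.$$
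If $e(F)\leq2$, then $d_F=0$ by pairwise independence.
If $e(F)=4$, then Lemma~\ref{lem:key} applied to $F$ gives $d_F\leq 4q^3$.
It gives $d_F\leq4q^3-q^2$ if $F$ also contains a triangle, because then $\PP(X\geq3)\geq q^2$.
At least one such $F$ exists, so the $d_F$ with $e(F)=4$ sum to at most $4\binom m4q^3-q^2<0$.
The displayed sum is therefore negative for all small $\varepsilon>0$.

\end{document}
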